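# Exact Electronic Signature of the Intermediate Phase in Ge$_x$Se$_{1-x}$ Glasses: Band Edges from Constraint Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** X-ray absorption measurements and *ab initio* models suggest that the conduction band of Ge$_x$Se$_{1-x}$ responds to the intermediate phase (IP). Here we derive such a response from constraint theory. In a bond-orbital model, we prove for every chemically ordered network that the states in two explicit energy intervals number at most $R/2$ and $F$, where $R$ counts redundant constraints and $F$ floppy modes. Neither interval can be extended upward. The band edges allowed to self-organized glasses are therefore constant for $1/5<x<1/4$, and one edge jumps at each end of this window. We determine both jumps exactly. The results are analytical and concern band edges; white-line peak positions are not calculated.

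---

Some electronic properties of a glass follow from its connectivity alone. Weaire and Thorpe showed that fourfold coordination keeps a gap open in a simple model of amorphous silicon [1]. Chalcogenide glasses carry further topological information, since their networks can be floppy or overconstrained [2]. In Ge$_x$Se$_{1-x}$, Boolchand and co-workers found a window $0.20<x<0.25$ between these regimes, the Intermediate Phase (IP), which is understood to be rigid but unstressed [3]. In this Letter we show that the same two conditions restrict the electronic spectrum, and we find the sharp restriction on the band edges.

Structural signatures of the window have been hard to establish [4,5], but there are electronic indications. Inverse photoemission suggests a splitting of the conduction band near $x=0.20$ [6]. Inam, Chen, Tafen and Drabold [7,8] measured the Ge and Se K-edge white lines and found a plateau, with abrupt shifts at $x=0.19$ and $0.24$. Their 500-atom models showed similar shifts, which they associated with Ge clustering and the bending of short Se chains. That association rests on inspection of a few models. It does not say which spectral features are required by the IP.

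Theories of the IP have concentrated on mechanics. Thorpe *et al.* introduced networks that organize so as to avoid stress [9], and equilibrium versions have been simulated or solved on random graphs [10]. The width of the window has been related to small rings and to the variability of the local units [11]. Electronic spectra across the transition have been computed for individual samples [7,12]. To our knowledge, none of this work bounds the spectrum in terms of floppy modes or stress.

In this study we consider connected networks of $N$ fourfold Ge atoms and $N_{\rm Se}$ twofold Se atoms, without Ge–Ge bonds. Each Se atom lies on a chain Se$_n$ ending on Ge atoms. In the spirit of Ref. [11], edge-sharing pairs of tetrahedra are treated as building blocks. A *unit* is either one Ge atom or a *dimer*, meaning two Ge atoms and two Se atoms that bridge them. There are $D$ disjoint dimers and $U=N-D$ units, each with four outgoing bonds. The remaining $2U$ chains join the units, and those with $n=1$ are called *links*. Let $F$ be the number of floppy modes under generic bond-stretching and bond-bending constraints. Let $R$ be the number of redundant constraints, omitting the two inside each dimer ring. Maxwell counting gives

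$$F-R=N_{\rm Se}-4N+2D-6. \tag{1}$$

The molecular theorem of Katoh and Tanigawa [13] applies to any bond graph of minimum degree two. It states that $F$ is the maximum of $6(p-1)-5b$ over partitions of the atoms into $p$ parts, where $b$ bonds join different parts. Merging the parts that meet a rigid cluster never lowers this quantity, so dimers and other rigid clusters may be kept whole. A chain contributes at best $n-5$ if its ends lie in different parts, and $(n-5)_+$ otherwise. Assign $(5-n)_+$ constraints to each chain between units. With Eq. (1) we obtain

$$F=\sum_{\rm chains}(n-5)_++\max_P\big[6(|P|-1)-c_{\rm out}\big],\qquad R=\max_P\big[c_{\rm in}-6(U-|P|)\big]. \tag{2}$$

Here $P$ runs over partitions of the units, and $c_{\rm out}$ and $c_{\rm in}$ count constraints between and within parts. Shortening a chain never increases $F$, and lengthening it never increases $R$. Also, if a set $S$ of units contains $\ell(S)$ links,

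$$R\ge 4\ell(S)-6|S|,\qquad F\ge\sum_{\rm chains}(n-5)_+ . \tag{3}$$

A *glass* is a sequence of networks with $N\to\infty$ whose density of states per atom converges and whose composition tends to some $x>0$. It is rigid if $F/N\to0$, stress-free if $R/N\to0$, and isostatic if both hold. Since $0\le2D\le N$, Eq. (1) permits rigidity only for $x\ge1/5$ and freedom from stress only for $x\le1/4$. We call a glass *self-organized* if it is stress-free when $x<1/4$ and rigid when $x>1/5$. This idealization of the three phases is our definition, not something we derive. The allowed spectrum $\Sigma(x)$ is the closure of the union of the supports of the densities of states of all self-organized glasses of composition $x$.

The conduction band is described by one antibonding orbital per bond, with a Hamiltonian of Weaire–Thorpe form:

$$H=H_0-\gamma\sum_{v\in{\rm Ge}}|s_v\rangle\langle s_v|,\qquad\gamma>0. \tag{4}$$

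The vector $|s_v\rangle$ is the sum of the four orbitals at Ge atom $v$. The operator $H_0$ has one tridiagonal block for each chain, including the bridges in dimers. The block has size $n+1$, diagonal $(\epsilon_p,\epsilon_0,\dots,\epsilon_0,\epsilon_p)$, and a hopping $-\tau_i$ across each Se atom $i$. We require only $|\tau_i|\le\tau$, with $\tau>0$, and $\Sigma(x)$ includes all such choices. This accommodates orbital signs and a spread of Se bond angles.

An isolated tetrahedron has an $s$-like level $\epsilon_s=\epsilon_p-4\gamma$ and three $p$-like levels $\epsilon_p$. Two Ge–Se antibonding peaks are indeed seen in GeSe$_2$ [14]. Except in statement (iv) below, we assume that the Se–Se level lies between these levels:

$$\epsilon_s+3\tau<\epsilon_0\le\epsilon_p. \tag{5}$$

Let $e_n$ be the lowest eigenvalue of the Se$_n$ block with all $\tau_i=\tau$, and define

$$E(\lambda)=\epsilon_p-2\gamma-\sqrt{4\gamma^2+\tau^2+\lambda\gamma\tau},\qquad \lambda_*=\frac{1+\sqrt{25+16\sqrt2}}{2}\approx3.951. \tag{6}$$

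Note that $E(4)=\epsilon_s-\tau$. Our results are as follows.

**(i)** *In every network, $H$ has at most $R/2$ eigenvalues below $E(\lambda_*)$ and at most $F$ eigenvalues in the interval $(\epsilon_s+\tau,\,e_5)$.*

**(ii)** *$\Sigma(x)$ is constant on each of the ranges $(0,\frac15)$, $(\frac15,\frac14)$ and $(\frac14,\frac13)$, and the middle set is contained in the other two. This statement holds for any bounded finite-range tight-binding Hamiltonian determined by the local bonding.*

**(iii)** *The conduction edge $E_c=\min\Sigma(x)$ and the onset $E_u$ of the upper band, the lowest point of $\Sigma(x)$ above $\epsilon_s+\tau$, are exactly:*

| Composition | Phase | $E_c$ | $E_u$ |
|---|---|---|---|
| $0<x<1/5$ | floppy | $E(\lambda_*)$ | $\epsilon_0-2\tau$ |
| $1/5<x<1/4$ | intermediate | $E(\lambda_*)$ | $e_5$ |
| $1/4<x<1/3$ | stressed | $E(4)$ | $e_5$ |

**(iv)** *Without assumption (5), $E_c$ jumps down at $x=1/4$ if $\epsilon_s<\epsilon_0-\tau$, and jumps up at $x=1/5$ if $\epsilon_s>\epsilon_0-\tau$.*

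Thus the IP is the only phase in which both intervals in (i) must be empty. By (iv), the conduction edge marks a boundary of the window for all parameters off a single plane.

To prove the first part of (i), we reduce $H$ to the Ge sites. Fix $1<A\le2$ and an energy $E$ with

$$u\equiv\epsilon_p-E>\tau,\qquad \epsilon_0-E\ge2A\tau. \tag{7}$$

Then $H_0-E$ is positive definite. Let $G=(H_0-E)^{-1}$ and $M_{vv'}=\langle s_v|G|s_{v'}\rangle$. By the Birman–Schwinger principle, the number of eigenvalues of $H$ below $E$ equals the number of eigenvalues of $\gamma M$ above 1.

The form $\psi^TM\psi$ is a sum over chains. Expansion of $G$ in powers of the hopping converges. It shows that $|G_{ij}|$ is at most its value for $\tau_i=\tau$, which is nonnegative. A chain with $n=1$ and ends $v,v'$ therefore contributes at most

$$a(\psi_v^2+\psi_{v'}^2)+2t|\psi_v\psi_{v'}|,\qquad a=\frac{u}{u^2-\tau^2},\quad t=\frac{\tau}{u^2-\tau^2}. \tag{8}$$

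For $n\ge2$, apply the uniform block of $H_0-E$ to the vector $(1,A^{-1},\dots,A^{-1},1)$. By Eq. (7), the inner entries of the result are nonnegative and the end entries equal $u-\tau/A$. Multiplying by $G$ gives

$$G_{00}+G_{0n}\le\frac1{u-\tau/A}\le a+\frac tA .$$

Such a chain thus contributes at most $(a+t/A)(\psi_v^2+\psi_{v'}^2)$.

The constraint count now enters through an orientation of the links. Orientations were used to bound spectral radii by Hayes and by Dvořák and Mohar [15]. With whole edges oriented, their bound gives only the trivial value $\lambda=4$ here, so we split each link in two. Give each link two tokens. Each token is to be placed at an end of its link, with at most three tokens on any unit. By the deficiency form of Hall's theorem and Eq. (3), the number left unplaced can be made no larger than

$$\max_S\,[2\ell(S)-3|S|]\le R/2 .$$

For each link with an unplaced token, discard both its tokens and require $\psi$ to vanish at one of its ends. This defines a subspace of codimension at most $R/2$, on which those links have no cross term.

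Every other link has $j$ tokens at $v$ and $2-j$ at $v'$, and

$$2|\psi_v\psi_{v'}|\le A^{j-1}\psi_v^2+A^{1-j}\psi_{v'}^2 .$$

Set $j=0$ at the ends of the discarded links and of all longer chains. An outgoing bond with $j$ tokens then contributes at most $(a+tA^{j-1})\psi_v^2$. Hence $\psi^TM\psi$ is at most $4a\|\psi\|^2$ plus $t$ times a sum of independent forms, one for each unit.

These forms increase with $j$, so only the token patterns $(2,1,0,0)$ and $(1,1,1,0)$ matter. For a single Ge atom the coefficient is at most $A+1+2/A$. For a dimer the form is a $2\times2$ matrix with off-diagonal entry 2, whose diagonal is one of

$$(A+1,\ 2/A),\qquad(A+1/A,\ 1+1/A),\qquad(2,\ 1+1/A).$$

The second diagonal dominates the third. The first has the same sum as the second and a larger difference. The largest eigenvalue is therefore at most

$$\Lambda(A)=\frac{A+1+2/A}{2}+\sqrt{4+\frac{(A+1-2/A)^2}{4}} . \tag{9}$$

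This also bounds the single-atom coefficient, because $A+1+2/A\le4$. On our subspace, $M\le4a+\Lambda t$. Moreover $\gamma(4a+\lambda t)$ increases with $E$ and equals 1 at $E=E(\lambda)$. We conclude that, for any level ordering,

$$\#\{\text{eigenvalues of }H\text{ below }E(\Lambda(A))\}\le R/2\quad\text{if}\quad\epsilon_0-E(\Lambda(A))\ge2A\tau. \tag{10}$$

Finally take $A=\sqrt{2(\lambda_*-1)/\lambda_*}\approx1.222$. Since $\lambda_*(\lambda_*-1)=(2+\sqrt2)^2$,

$$(\lambda_*-1-A)(\lambda_*-2/A)=\big(\sqrt{\lambda_*(\lambda_*-1)}-\sqrt2\big)^2=4 .$$

Both factors are positive, so $\Lambda(A)=\lambda_*$. The condition in Eq. (10) follows from Eq. (5), because $E(\lambda_*)<\epsilon_s$. This proves the first bound in (i).

The second bound follows from interlacing. On the span of the orthonormal vectors $|s_v\rangle/2$, $H$ has diagonal $\epsilon_s$ and off-diagonal absolute row sums at most $\tau$. So at least $N$ eigenvalues are at most $\epsilon_s+\tau$. Since $H-H_0$ has rank $N$ and $H_0\ge\epsilon_0-2\tau$, all the others are at least $\epsilon_0-2\tau$.

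The lowest eigenvalue of any Se$_n$ block is at least $e_n$. Also $e_n\ge e_{n+1}$, because the leading submatrix of the longer block is no larger than the shorter block when $\epsilon_0\le\epsilon_p$. Blocks with $n\le5$ thus have no eigenvalue below $e_5$. From a longer block, delete the $n-5$ inner orbitals next to one end. Both remaining pieces are principal submatrices of Se$_5$ blocks, so the original block has at most $n-5$ eigenvalues below $e_5$. By Eq. (3), $H_0$ has at most $F$ such eigenvalues, and $H$ has at most $N+F$. Subtracting the $N$ lower states completes (i).

To prove (ii) we need reference glasses. On each site of a periodic diamond lattice, place a rigid cluster with four outgoing bonds and no redundant constraints beyond those inside dimer rings. Put an Se$_2$ chain on every edge. We call this network a *host*. The lattice is 4-edge-connected, so a partition of its sites into $p\ge2$ parts cuts at least $2p$ edges, carrying $6p$ constraints. Equation (2) then gives $F=0$ and $R=6$. Mixtures of single Ge atoms and dimers give isostatic hosts throughout $[\frac15,\frac14]$. Lengthening their chains gives stress-free glasses at every smaller $x$. Shortening them gives rigid glasses up to $x=1/3$.

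Now take any glass that is stress-free, isostatic or rigid, and any $x$ in the corresponding open range. Combine it with a reference glass of the same class, in positive proportions, so that the overall composition is $x$. Connect the two networks by exchanging the Se ends of two Ge–Se bonds outside the dimer rings. This changes $F$, $R$ and the eigenvalue counts by bounded amounts. The limiting density of states is a weighted average of the two, so its support contains that of the original glass. Hence $\Sigma(x)$ is the closed union over the entire class, regardless of composition. Isostatic glasses belong to both other classes, and (ii) follows.

The lower bounds in (iii) now follow from (i) and from the bound $H\ge\epsilon_s-\tau$ shown below. It remains to attain them, for which we take $\tau_i=\tau$. Build a binary tree of dimers with generations $0,\dots,L$, and call the two Ge atoms of each dimer its head and tail. Link each tail to the heads of its two children, and link those heads to each other. Each parent and its children form a rigid triangle of three links. The whole cluster is rigid, and with $U_c$ units it has exactly $6(U_c-1)$ constraints, so none is redundant. Leave four of the unused bonds as outgoing bonds. Join the rest in pairs by Se$_5$ chains, which add neither constraints nor floppy modes. For $L\ge2$, we can make two of these chains join the same two Ge atoms. Placing this cluster on every site of a host gives an isostatic glass.

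Consider $\psi$ supported on generations $1,\dots,L-1$ of one cluster, and constant on the heads and on the tails of each generation. All chains at these atoms have $n=1$. In the normalized basis of such vectors, $M$ is represented by $4a+tJ$. The matrix $J$ is tridiagonal, with diagonal $1,0,1,0,\dots$ and off-diagonal entries $2,\sqrt2,2,\sqrt2,\dots$. As $L\to\infty$, its largest eigenvalue tends to the top of the band of the infinite chain. This solves $\lambda(\lambda-1)=(2+\sqrt2)^2$ and is $\lambda_*$. Trial vectors in different clusters are uncoupled. For any $\eta>0$ and large $L$, there is therefore at least one state per cluster below $E(\lambda_*)+\eta$. So $E_c=E(\lambda_*)$ in the first two ranges.

Next put the lowest eigenvector of the Se$_5$ block on the two parallel chains, with opposite signs. This state is orthogonal to every $|s_v\rangle$, so it is an exact eigenstate of $H$ with energy $e_5$. There is one per cluster, which gives $E_u=e_5$ in the last two ranges. Lengthening both chains to $n$ keeps the glass stress-free and moves the level to $e_n$, which tends to $\epsilon_0-2\tau$. This gives $E_u$ in the floppy range. Finally, the diamond host with every chain shortened to $n=1$ is rigid. Its lowest Bloch band begins at the uniform state, of energy $\epsilon_s-\tau$. This completes (iii).

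For (iv), observe that $H$ is bounded below by the operator $H_0'$ obtained from $H_0$ by replacing $\epsilon_p$ with $\epsilon_s$. Row sums then give $H\ge\min(\epsilon_s-\tau,\epsilon_0-2\tau)$.

If $\epsilon_s<\epsilon_0-\tau$, rigid glasses attain the minimum $E(4)$, as above. Since $\Lambda(1)=4$ and $\Lambda'(1)=-\frac12$, taking $A$ slightly above 1 satisfies the condition in Eq. (10) with $\Lambda(A)<4$. Stress-free glasses therefore have a strictly higher edge.

If $\epsilon_s>\epsilon_0-\tau$, floppy glasses attain the minimum $\epsilon_0-2\tau$ through their long chains. A uniform block of $H_0'-(\epsilon_0-2\tau)$ has the positive definite form

$$\tau\sum_i(\phi_i-\phi_{i+1})^2+(\epsilon_s-\epsilon_0+\tau)(\phi_0^2+\phi_n^2).$$

The blocks with $n\le5$ thus lie above $\epsilon_0-2\tau$ by a fixed amount, for any allowed $\tau_i$. The other blocks contain at most $7F$ orbitals, so rigid glasses have a strictly higher edge. This proves (iv).

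The signature also occurs in typical samples with three-dimensional connectivity. Assume Eq. (5) again and take $\tau_i=\tau$. Fix any arrangement of single Ge atoms and dimers on the diamond lattice, and weight the chain lengths by $z^{N_{\rm Se}}$ with $0<z<1$.

If the ensemble is restricted to $R=0$, lengthening is always allowed. Given all the other chains, each chain then has $n\ge m$ with probability at least $z^{m-1}$. Arbitrarily long chains occur with positive density, and their sine waves bring the upper band down to $\epsilon_0-2\tau$.

If the ensemble is restricted to $F=0$, shortening is always allowed, and each chain has $n=1$ with conditional probability at least $1/5$. Arbitrarily large boxes of GeSe$_2$ then occur with positive density. Uniform states on these boxes bring the conduction edge down to $E(4)$, by the usual Lifshitz argument [16].

Isostatic samples obey both bounds in (i), so their edges differ from those of these two ensembles by at least the jumps in (iii). The unrestricted random network contains both kinds of region for every $z$. Its edges stay at $E(4)$ and $\epsilon_0-2\tau$, with no jump.

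The two jumps differ greatly in size. Comparing the Se$_5$ block with uniform chains of six and four sites gives

$$\epsilon_0-2\tau\cos\tfrac\pi7\le e_5\le\epsilon_0-2\tau\cos\tfrac\pi5 .$$

The splitting of the conduction band therefore widens at $x=1/5$ by between $0.198\tau$ and $0.382\tau$. This agrees qualitatively with Ref. [6]. The jump at $x=1/4$ is at most $(4-\lambda_*)\tau/4<0.013\tau$, and it involves rare regions. The extremal tree grows exponentially and cannot be packed indefinitely in space, so for real networks this jump is only a lower bound.

The jump at $x=1/5$ carries appreciable spectral weight. Suppose $|\tau_i|=\tau$, with $\tau$ small compared with $\epsilon_0-\epsilon_s$ and $\epsilon_p-\epsilon_0$. Take the $N$ vectors $|s_v\rangle$ together with the lowest sine wave on the Se–Se bonds of each chain with $n\ge6$. These waves have energy at most $\epsilon_0-\sqrt3\,\tau$ and couple to the Ge states with norm at most $\tau$. On this space $H\le\epsilon_0-\sqrt3\,\tau+O(\tau^2)$, which is below $e_5=\epsilon_0-2\tau\cos\frac\pi5-O(\tau^2)$. The number $W$ of states in $(\epsilon_s+\tau,e_5)$ thus satisfies

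$$\#\{\text{chains with }n\ge6\}\le W\le F. \tag{11}$$

In a random corner-sharing network, such chains make up a fraction $[(1-3x)/(1-x)]^5$ of all chains. This is 9% at $x=0.16$ and 3% at $x=0.20$, whereas an isostatic glass has none in the limit.

These results sharpen the atomistic picture of Ref. [7], which distinguished linked tetrahedra, short chains with $n\le5$, and a background of longer chains. The cut at five is exactly the one set by constraint theory. Rigidity removes the long chains, and the states they place below $e_5$. Freedom from stress limits every cluster to $3/2$ links per unit, which removes the lowest Ge states. Conversely, by (i), the spectral weight in the two intervals gives lower bounds on $R$ and $F$ without any structural model or assumption of self-organization.

The scope of the result is limited in three ways. First, only (ii) is independent of the bond-orbital model, which omits valence mixing, core holes and coordination defects. Second, we have not derived the white-line positions or the two local maxima of Ref. [7], for which strain may be essential. Third, the test for stress is one-sided. Shortening pairwise nonadjacent chains in a host creates stress, but all tokens can still be placed, so no state appears below $E(\lambda_*)$.

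In summary, we have derived an electronic signature of the IP from constraint counting. In a bond-orbital model of Ge$_x$Se$_{1-x}$, floppy modes and redundant constraints bound the number of states beyond two optimal band edges. These edges are flat across the window and jump at $x=1/5$ and $x=1/4$, and a random network shows neither jump.

---

[1] D. Weaire and M. F. Thorpe, Phys. Rev. B **4**, 2508 (1971); M. F. Thorpe and D. Weaire, *ibid.* **4**, 3518 (1971).

[2] J. C. Phillips, J. Non-Cryst. Solids **34**, 153 (1979); M. F. Thorpe, *ibid.* **57**, 355 (1983).

[3] X. Feng, W. J. Bresser and P. Boolchand, Phys. Rev. Lett. **78**, 4422 (1997); P. Boolchand, D. G. Georgiev and B. Goodman, J. Optoelectron. Adv. Mater. **3**, 703 (2001).

[4] M. T. M. Shatnawi *et al.*, Phys. Rev. B **77**, 094134 (2008).

[5] A. Zeidler *et al.*, Front. Mater. **4**, 32 (2017).

[6] M. Taniguchi *et al.*, J. Electron Spectrosc. Relat. Phenom. **78**, 507 (1996), as summarized in Ref. [8].

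[7] F. Inam, G. Chen, D. N. Tafen and D. A. Drabold, "Electronic Signature of the Intermediate Phase in Ge$_x$Se$_{1-x}$ Glasses: A Joint Theoretical and Experimental Study," arXiv preprint (June 2008).

[8] F. Inam, G. Chen, D. N. Tafen and D. A. Drabold, arXiv:0806.0795; see also F. Inam *et al.*, Phys. Status Solidi B **246**, 1849 (2009).

[9] M. F. Thorpe, D. J. Jacobs, M. V. Chubynsky and J. C. Phillips, J. Non-Cryst. Solids **266–269**, 859 (2000).

[10] J. Barré, A. R. Bishop, T. Lookman and A. Saxena, Phys. Rev. Lett. **94**, 208701 (2005); M. V. Chubynsky, M.-A. Brière and N. Mousseau, Phys. Rev. E **74**, 016116 (2006); O. Rivoire and J. Barré, Phys. Rev. Lett. **97**, 148701 (2006).

[11] M. Micoulaut and J. C. Phillips, Phys. Rev. B **67**, 104204 (2003); A. Sartbaeva, S. A. Wells, A. Huerta and M. F. Thorpe, *ibid.* **75**, 224204 (2007).

[12] M. Micoulaut *et al.*, Phys. Rev. B **88**, 054203 (2013).

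[13] N. Katoh and S. Tanigawa, Discrete Comput. Geom. **45**, 647 (2011); arXiv:0902.0236.

[14] S. Hosokawa *et al.*, Phys. Rev. B **47**, 15509 (1993).

[15] T. P. Hayes, in *Proceedings of FOCS 2006* (IEEE); Z. Dvořák and B. Mohar, J. Combin. Theory B **100**, 729 (2010). The latter also proves sharpness with tree-like graphs, an idea used here.

[16] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).
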